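\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[ruled, vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof for Faster Approximate Fixed Points\\ of $\ell_\infty$-Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feodorov and Haslebacher showed that an $\eps$-approximate fixed point of an $\ell_\infty$-contraction of $[0,1]^d$ can be found with $\bigO(d^2\log\frac1\eps)$ queries in time $(\log\frac1\eps)^{\bigO(d\log d)}$ and, with more queries, in time $(\log\frac1\eps)^{\bigO(\sqrt d\log d)}$. We give a short elementary proof of both results. It rests on one search lemma, which gives the first result when applied to all coordinates at once and the second when applied block by block. The proof uses no centerpoint theorem, no volume computation, no decomposition theorem and no other fixed point algorithm. The search adapts the betting rule of OpenAI's recent polynomial-time algorithm. An appendix, which the main proof does not need, gives a short proof of the polynomial bound as well.
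\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f:[0,1]^d\to[0,1]^d$ satisfy $\|f(x)-f(y)\|_\infty\le\lambda\|x-y\|_\infty$ for all $x,y$. The function is called $\lambda$-contracting if $\lambda<1$ and non-expansive if $\lambda=1$. We may evaluate $f$ at points of our choice, and we want an $\eps$-approximate fixed point, that is, a point $x$ with $\|x-f(x)\|_\infty\le\eps$. Iterating $f$ as in Banach's theorem~\cite{Ban22} is slow when $\lambda$ is close to $1$, as it is for the stochastic games of Condon~\cite{Con92} and Shapley~\cite{Sha53}. One therefore asks for bounds in terms of $d$ and $\log\frac1\eps$ alone.

Shellman and Sikorski~\cite{SS03} achieved time $\bigO(\log^d\frac1\eps)$. Chen, Li, and Yannakakis~\cite{CLY25} reduced the number of queries to $\bigO(d\log\frac1\eps)$, but chose them by exhaustive search. Feodorov and Haslebacher~\cite[Theorems 1.1 and 1.2]{FH26} then obtained $\bigO(d^2\log\frac1\eps)$ queries in time $(\log\frac1\eps)^{\bigO(d\log d)}$, and deduced a second algorithm with running time $(\log\frac1\eps)^{\bigO(\sqrt d\log d)}$. We prove their two theorems in the following slightly sharper form. Throughout, logarithms are binary and $0<\eps\le\frac14$; a larger $\eps$ can be replaced by $\frac14$.

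\begin{theorem}
\label{thm:one}
There is a deterministic algorithm that finds an $\eps$-approximate fixed point of any non-expansive $f:[0,1]^d\to[0,1]^d$ with $\bigO(d\log\frac1\eps)$ queries in time $(d\log\frac1\eps)^{\bigO(d)}$.
\end{theorem}

\begin{theorem}
\label{thm:two}
There is a deterministic algorithm that finds an $\eps$-approximate fixed point of any non-expansive $f:[0,1]^d\to[0,1]^d$ with $(d\log\frac1\eps)^{\bigO(\sqrt d)}$ queries and time.
\end{theorem}

Contractions are non-expansive, and $d\le(\log\frac1\eps)^{\log d}$. Hence these statements contain those of~\cite{FH26}, together with the consequences drawn there for stochastic games. The bounds are known, and our contribution is the proof. It imports only Banach's theorem and the textbook bound on the number of regions cut out by hyperplanes.

\paragraph*{Earlier Proofs}
The proof in~\cite{FH26} balances the volumes of $2d$ pyramids by local search. It computes these volumes with algorithms for arrangements and polytopes, and then invokes the decomposition theorem of~\cite{CLY26a}. Chen, Li, and Yannakakis~\cite{CLY26b} simplified the first step and obtained the bounds stated above: they run the algorithm of~\cite{SS03} on an auxiliary non-expansive map defined by the volumes. They still need the volumes and the decomposition theorem, whose proof keeps the solutions of different subproblems consistent with a single non-expansive map.

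Theorem~\ref{thm:two} also follows from two stronger results with longer proofs. Soleymani and Farina~\cite{SF26} obtain time $(\log\frac1\eps)^{\bigO(\log^2d)}$ by combining a recursion on the dimension with boosting. OpenAI~\cite{Ope26} obtains polynomial time; we rely on Fearnley's exposition~\cite{Fea26} of that work. The query bounds of these two algorithms are too large for Theorem~\ref{thm:one}.

In our proof the query point minimizes a weighted sum of distances, which makes balancing a one-line identity. The sum is evaluated by reading integers bit by bit. Subproblems are compared only with one fixed target and never with each other, which reduces decomposition to a few lines (Lemma~\ref{lem:elimination}).

\paragraph*{Further Related Work}
Algorithm~\ref{alg:search} is modelled on~\cite{Ope26,Fea26}. From there we take the even target, the weighted candidates with thresholds, the convex objective, the feedback that points towards a better point, and the median as output. In particular, Fearnley explains in a thought experiment that a bettor who bets on all coordinates would win quickly. We observe that such bettors are affordable within the bounds of~\cite{FH26}, and that their thresholds let the search be nested. We also pay each candidate the actual decrease of its distance function, which removes all case distinctions for ties.

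The use of $\sqrt d$ blocks is due to~\cite{FH26}, and the rescaling of $f$ in Lemma~\ref{lem:grid} to~\cite{CLY25}. The weight argument is in the style of~\cite{LW94}. Rounding by parity appears in discrete convex analysis~\cite{Hir15}, and reading linear constraints bit by bit is the automaton construction of~\cite{BC96}.

\section{Technical Overview}
\label{sec:overview}

This section proves both theorems, apart from two lemmas on running time. Those are proved in Sections~\ref{sec:minimization} and~\ref{sec:evaluation}.

\subsection{Preliminaries}

We write $[d]=\{1,\dots,d\}$, $\|\cdot\|$ for the $\ell_\infty$-norm, and $x_B$ for the restriction of $x$ to $B\subseteq[d]$. The empty vector has norm $0$. Signs, floors and medians are taken coordinatewise, with $\sgn 0=0$. A point is \emph{even} if all its coordinates are even integers. Time counts arithmetic operations and comparisons.

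Let $K$ be the least power of two with $K\ge14/\eps$, and put
\[
N=K^2=2^L,\qquad G=\{0,\dots,N-1\},\qquad t_0=6K\in G.
\]
Thus $L=\bigO(\log\frac1\eps)$.

We use two simple facts. First, if more than half of an odd number of points are within distance $t$ of a point $h$, then so is their median. Second, for integers $x,y,h$ and $x'=x+\sgn(y-x)$,
\begin{equation}
\label{eq:step}
|x'-h|\le\max\{|x-h|-1,\ |y-h|\}.
\end{equation}
Indeed, if $x'$ lies weakly between $y$ and $h$, then $|x'-h|\le|y-h|$. Otherwise $y$ and $h$ lie strictly on the same side of $x'$, so the step towards $y$ was also a step towards $h$.

\subsection{The Proof of Theorem~\ref{thm:one}}

\paragraph*{Guides}
We will search for an unknown even point $h\in G^d$, the \emph{target}, using only the following kind of information.

\begin{definition}[Guide]
Let $B\subseteq[d]$ and $t\in G$. A \emph{$(B,t)$-guide} is a procedure that, given $x\in G^B$, returns a point $y\in G^d$ with
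\[
\|y-h\|\le\max\{t,\ \|x-h_B\|-1\}.
\]
\end{definition}

\begin{lemma}[Discretization]
\label{lem:grid}
There is an even target $h\in G^d$ for which a $([d],t_0)$-guide $\varphi$ can be evaluated with one query to $f$. Moreover, if $y\in G^d$ and $\|y-h\|\le t_0$, then $y/N$ is an $\eps$-approximate fixed point of $f$.
\end{lemma}

\begin{proof}
The map $g(x)=(N-K)f(x/N)$ sends $[0,N]^d$ into $[0,N-1]^d$ and is $(1-\frac1K)$-contracting. Let $x^\star$ be its fixed point. Put $h=2\lfloor x^\star/2\rfloor$ and $\varphi(x)=\lfloor g(x)\rfloor$. Since $\|h-x^\star\|\le2$,
\[
\|\varphi(x)-h\|\le3+\left(1-\tfrac1K\right)(\|x-h\|+2)\le\tfrac1K\,t_0+\left(1-\tfrac1K\right)(\|x-h\|-1).
\]
The right-hand side is a convex combination of $t_0$ and $\|x-h\|-1$, so $\varphi$ is a guide. If $\|y-h\|\le t_0$, then
\[
\|y-Nf(y/N)\|\le\|y-g(y)\|+K\le2\|y-x^\star\|+K\le13K+4\le\eps N.\qedhere
\]
\end{proof}

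\paragraph*{The Search}
Suppose we have a $(B,t)$-guide with $|B|=k\ge1$, but do not know $t$. A \emph{candidate} is a guess $c=(z,\tau)$ for $(h_B,t)$, where $z\in G^B$ is even and $\tau\in G$. We associate with it the convex function
\[
F_c(x)=\max\{\tau,\ \|x-z\|\}.
\]
Algorithm~\ref{alg:search} rewards a candidate when a unit step towards the guide's answer decreases its function.

\begin{algorithm}[ht]
\caption{Searching with a guide on a set $B$ of $k$ coordinates}
\label{alg:search}
\DontPrintSemicolon
$w(c)\gets1$ for every candidate $c$\;
\For{$T=2(k+1)L+1$ rounds}{
  $x\gets$ a minimizer of $\Phi=\sum_cw(c)F_c$ over $G^B$\;
  $y\gets$ the answer of the guide to $x$\;
  $x'\gets x+\sgn(y_B-x)$\;
  $w(c)\gets w(c)\cdot\bigl(1+F_c(x)-F_c(x')\bigr)$ for every candidate $c$\;
}
\Return the median of the $T$ answers $y$\;
\end{algorithm}

\begin{lemma}[Search Lemma]
\label{lem:search}
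Given a $(B,t)$-guide, Algorithm~\ref{alg:search} returns a point of $G^d$ within distance $t$ of $h$.
\end{lemma}

\begin{proof}
We have $x'\in G^B$ and $\|x-x'\|\le1$, so every weight is multiplied by $0$, $1$ or $2$. The total weight changes by $\Phi(x)-\Phi(x')\le0$. Hence no weight ever exceeds the number of candidates, which is at most $2^{(k+1)L}$.

Consider the true candidate $c=(h_B,t)$. By~\eqref{eq:step} and the definition of a guide,
\[
F_c(x')\le\max\{t,\ \|x-h_B\|-1,\ \|y-h\|\}=\max\{t,\ \|x-h_B\|-1\}.
\]
So its weight never decreases, and it doubles whenever $\|x-h_B\|>t$. This can happen in at most $(k+1)L<T/2$ rounds. In every other round the answer satisfies $\|y-h\|\le t$, and hence so does the median.
\end{proof}

\paragraph*{Running Time}
The algorithm does not store the weights. It stores only the pairs $(x,x')$ of the earlier rounds, and finds the next $x$ by the following two lemmas.

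\begin{lemma}[Minimization]
\label{lem:minimization}
Nested binary search finds a minimizer of $\Phi$ over $G^B$ with at most $(2L+1)^k$ evaluations of $\Phi$ at points of $G^B$.
\end{lemma}

\begin{lemma}[Evaluation]
\label{lem:evaluation}
In every round, $\Phi$ can be evaluated at any point of $G^B$ in time $(kL)^{\bigO(k)}$.
\end{lemma}

Thus a run of Algorithm~\ref{alg:search} takes time $d\cdot(kL)^{\bigO(k)}$ in addition to its $T$ calls to the guide.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Run Algorithm~\ref{alg:search} with the guide $\varphi$ and $k=d$, and divide the output by $N$. By Lemmas~\ref{lem:grid} and~\ref{lem:search}, the result is an $\eps$-approximate fixed point. This takes $2(d+1)L+1$ queries and time $(dL)^{\bigO(d)}$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:two}}

Since the search does not need to know $t$, it can absorb the error of any coordinates that we hold fixed.

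\begin{lemma}[Elimination]
\label{lem:elimination}
Let $\emptyset\ne B\subseteq A\subseteq[d]$. Given an $(A,t_0)$-guide $\psi$, one run of Algorithm~\ref{alg:search} on $B$ evaluates an $(A\setminus B,t_0)$-guide.
\end{lemma}

\begin{proof}
Given $u\in G^{A\setminus B}$, let $t=\max\{t_0,\|u-h_{A\setminus B}\|-1\}\in G$. We must return a point within distance $t$ of $h$. Since $\|(x,u)-h_A\|$ is the larger of $\|x-h_B\|$ and $\|u-h_{A\setminus B}\|$, the procedure $x\mapsto\psi(x,u)$ is a $(B,t)$-guide. Apply Lemma~\ref{lem:search} to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $k=\lceil\sqrt d\,\rceil$, and split $[d]$ into at most $k$ blocks of size at most $k$. Eliminating the blocks one after another turns $\varphi$ into an $(\emptyset,t_0)$-guide. This guide returns a point within distance $t_0$ of $h$, which suffices by Lemma~\ref{lem:grid}. The recursion has depth at most $k$, and each run makes $\bigO(kL)$ calls and spends time $(kL)^{\bigO(k)}$ of its own. The total time and the number of queries are therefore $(kL)^{\bigO(k)}$.
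\end{proof}

\paragraph*{Bit Complexity}
Each coordinate returned by $f$ is rounded at once, using $L$ comparisons. All other computations are on integers with $\bigO(kL)$ bits. Apart from this rounding, the time bounds therefore also hold for bit operations.

\section{Finding the Query Points}
\label{sec:minimization}

We prove Lemma~\ref{lem:minimization}. Because the candidates are even, real points do no better than grid points, and so we can use convexity on the grid.

For $\xi\in(0,1]$ and $s\in\R$, let $R_\xi(s)$ be the nearest even integer if its distance from $s$ is less than $\xi$, and the nearest odd integer otherwise. We apply $R_\xi$ to vectors coordinatewise.

\begin{lemma}[Rounding]
\label{lem:rounding}
Let $F(x)$ be the maximum of an integer constant and finitely many terms $|x_i-z|$, each with an even integer $z$. Then $F(x)=\int_0^1F(R_\xi(x))\,d\xi$ for every real point $x$.
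\end{lemma}

\begin{proof}
The map $R_\xi$ is non-decreasing, fixes the integers, and commutes with negation and with even shifts. Hence it commutes with absolute values and maxima, and $F(R_\xi(x))=R_\xi(F(x))$. It remains to note that $\int_0^1R_\xi(s)\,d\xi=s$. This is clear for $s\in[0,1]$, and it extends to all $s$ by the two symmetries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimization}]
Identify $B$ with $[k]$. For $u\in G^j$, let $\Phi_j(u)$ be the minimum of $\Phi(u,u')$ over $u'\in G^{k-j}$. The identity of Lemma~\ref{lem:rounding} holds for $\Phi$ by linearity, and $R_\xi$ fixes $u$. So $\Phi_j(u)$ is also the minimum over all real $u'\in[0,N-1]^{k-j}$.

Minimizing a convex function over some of its variables preserves convexity. Hence, for fixed $u\in G^j$, the sequence $s\mapsto\Phi_{j+1}(u,s)$ has non-decreasing differences. Binary search for the first non-negative difference finds its minimum $\Phi_j(u)$, and a minimizer, from $2L+1$ of its values. Recursing from $\Phi_0$ to $\Phi_k=\Phi$ proves the lemma.
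\end{proof}

\section{Counting Candidates}
\label{sec:evaluation}

We prove Lemma~\ref{lem:evaluation}. We use the fact that $M$ hyperplanes cut $\R^n$ into at most $\sum_{i\le n}\binom Mi\le(M+1)^n$ open regions~\cite[Section 6.1]{Mat02}. The regions are never constructed. Given a system of linear inequalities, the \emph{pattern} of a point is the set of inequalities that it satisfies.

\begin{lemma}[Counting]
\label{lem:counting}
Let $Av\ge b$ be a system of $m\ge1$ inequalities in $n$ variables with integer data, where every row of $A$ has $\ell_1$-norm at most $4$. In time $L\cdot(m+1)^{\bigO(n)}$ we can list all patterns of points of $G^n$, each with its number of points.
\end{lemma}

\begin{proof}
For $0\le j\le L$ and $v\in\{0,\dots,2^j-1\}^n$, define the state $\sigma_j(v)=\lfloor(Av-b)/2^j\rfloor\in\Z^m$. For each $j$ we tabulate the states that occur, with their multiplicities. The table for $j=0$ holds only $-b$. Since
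\[
\sigma_{j+1}(v+2^j\beta)=\lfloor(\sigma_j(v)+A\beta)/2\rfloor\qquad\text{for }\beta\in\{0,1\}^n,
\]
each table is obtained from the previous one by trying all $\beta$ and merging equal states. The signs of $\sigma_L(v)$ give the pattern of $v$.

At level $j$, each entry of $Av-b$ ranges over an interval of length less than $4\cdot2^j$. So each entry of $\sigma_j(v)$ is determined by the position of $v$ relative to at most four hyperplanes, which we may place to avoid $\Z^n$. Hence every table has at most $(4m+1)^n$ states.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:evaluation}]
Write candidates as $c=(2v,\tau)$, and let $q\in G^B$ be the point of evaluation. The value $F_c(q)$ equals the number of $s\in G$ with $s<F_c(q)$. Thus $\Phi(q)$ is the sum of $w(2v,\tau)$ over all $(v,\tau,s)\in G^{k+2}$ with $2v\in G^B$ and $s<F_c(q)$.

As a function of $(v,\tau)$, the value $F_c(x)$ is the maximum of the $2k+1$ affine functions $\tau$ and $\pm(x_i-2v_i)$. So the two conditions of summation are decided by $\bigO(k)$ linear inequalities. The factor that an earlier round contributed to $w(c)$ is $0$, $1$ or $2$ according as $F_c(x)$ is less than, equal to or greater than $F_c(x')$. It is therefore decided by the $\bigO(k^2)$ comparisons between the affine functions for $x$ and those for $x'$.

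Altogether, the summand can be read off from the pattern of $(v,\tau,s)$ in a system of $\bigO(k^2T)$ inequalities, whose rows have $\ell_1$-norm at most $4$. Lemma~\ref{lem:counting} with $n=k+2$ now gives the sum in time $(kL)^{\bigO(k)}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:two}.

\appendix

\section{A Short Proof of the Polynomial Bound}
\label{app:polynomial}

Nothing above depends on this appendix. Its purpose is to show that the same tools also shorten the proof of the polynomial bound. The algorithm and the plan of its analysis are OpenAI's, as presented in~\cite{Fea26}. We use two coordinates per candidate in place of four bets, together with the payoff rule of Algorithm~\ref{alg:search}.

\begin{theorem}[\cite{Ope26,Fea26}]
\label{thm:polynomial}
An $\eps$-approximate fixed point of a non-expansive $f:[0,1]^d\to[0,1]^d$ can be found deterministically with $\poly(d,\log\frac1\eps)$ queries and time.
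\end{theorem}

\paragraph*{The Algorithm}
Let $\eta=10^{-3}$, and let $D$ be the least odd positive integer with $(9/8)^D>d^2$. A candidate is now a tuple $c=(i,j,a,m,z)$ with $i,j,a\in[d]$, $0\le m\le D$ and $z\in G^3$ even. Let $W\le(D+1)d^3N^3$ be the number of candidates. A call at depth $\ell$ receives positive weights $w$ and a stack $X=(x^1,\dots,x^\ell)$ of points of $G^d$. The stack determines the functions
\[
F_c(x)=\max\{\tau_c,\ |x_i-z_1|,\ |x_j-z_2|\},\qquad
\tau_c=\begin{cases}
t_0&\text{if }m=0,\\
|x^m_a-z_3|-1&\text{if }1\le m\le\ell,\\
N&\text{if }m>\ell.
\end{cases}
\]
Fix an odd $r_0=\bigO(\log W)$ with $4\eta^2r_0>2\ln W$, and put $r_1=\dots=r_D=10^8+1$.

\begin{algorithm}[ht]
\caption{$\mathrm{Solve}(X,w)$ for a stack $X$ of length $\ell$}
\label{alg:polynomial}
\DontPrintSemicolon
\lIf{$\ell=D$}{\Return $(\varphi(\med X),w)$}
\For{$r_\ell$ rounds}{
  $x\gets$ a minimizer of $\Phi=\sum_cw(c)F_c$ over $G^d$\;
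  $(y,w')\gets\mathrm{Solve}((X,x),w)$\;
  $g(c)\gets F_c(x)-F_c(x+\sgn(y-x))$ for every $c$\;
  $w\gets(1-\eta^2)(1+\eta g)\,w+\eta^2w'$\;
}
\Return the median of the points $y$, and $w$\;
\end{algorithm}

We have $g(c)\in\{-1,0,1\}$ and $\sum_cw(c)g(c)\le0$. By induction on the recursion, weights stay positive and their total never increases.

\paragraph*{The Analysis}
We write $(i,j,a,m)$ for the true candidate with $z=(h_i,h_j,h_a)$. Given a stack of length $\ell$ and an integer $t\ge t_0$, let $b_i$ be the number of stack points $x$ with $|x_i-h_i|>t+1$. A probability vector $p$ on $[d]$ is a \emph{witness} for $t$ if $p_i\ge2^{b_i}(3/4)^\ell/d$ for all $i$.

\begin{lemma}
\label{lem:failure}
Consider a call at depth $\ell$, and fix $a\in[d]$ and $m\le\ell$. Suppose that the true candidates $(i,j,a,m)$ have threshold $t\ge t_0$, and that $p$ is a witness for $t$. Define a measure $\pi$ on the true candidates by
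\[
\pi(i,j,a,m)=p_ip_j,\qquad \pi(i,j,a',m')=2^{\ell-m'}p_ip_jp_{a'}\quad\text{for }a'\in[d],\ \ell<m'\le D,
\]
and $\pi=0$ elsewhere. If the call returns a point at distance more than $t$ from $h$, then it increases $\sum\pi\ln w$ by at least $4\eta^2r_\ell$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$. For $\ell=D$, the witness gives $2^{b_i}\le d(4/3)^D<2^{D/2}$ for all $i$. So $\med X$ is within distance $t+1$ of $h$, the output is within distance $t$, and there is nothing to prove.

Let $\ell<D$ and consider one round. Put $\rho=\|y-h\|$, $e_i=|x_i-h_i|$ and $M=w'/w$, and write $p(e>s)$ for the $p$-mass of $\{i:e_i>s\}$. The weights are multiplied by at least $(1-\eta^2)(1+\eta g)(1+\eta^2M/2)$. The logarithm of the first two factors is at least $\eta g-3\eta^2$, and $\pi$ has mass at most $2$. Hence $\sum\pi\ln w$ increases by
\[
\Delta\ge\eta\sum\pi g-6\eta^2+S,\qquad\text{where }S=\sum\pi\ln(1+\eta^2M/2)\ge0.
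\]
Candidates with $m'>\ell$ have $g=0$. By~\eqref{eq:step}, the candidate $(i,j,a,m)$ has $g\ge0$ if $\rho\le t$, and it has $g=1$ if $\max\{e_i,e_j\}>\rho>t$. There are three cases.

\emph{Case 1: $\rho\le t$.} Then $\Delta\ge-6\eta^2$.

\emph{Case 2: $\rho>t$ and $p(e>\rho)\ge0.3$.} Then $\sum\pi g\ge1-2\cdot0.7^2=0.02$, so $\Delta\ge14\eta^2$.

\emph{Case 3: $\rho>t$ and $p(e>\rho)<0.3$.} Call an integer $t'$ \emph{admissible} if $t\le t'<\rho$ and $p(e>t'+1)\le\frac13$. For such $t'$, double $p$ on $\{i:e_i>t'+1\}$ and normalize. The normalizing factor lies in $[1,\frac43]$, so the result $p'\le2p$ is a witness for $t'$ in the recursive call. That call returned a point at distance $\rho>t'$ from $h$. We use this to find a measure $\pi'$ of mass at most $2$ with
\begin{equation}
\label{eq:child}
\pi'\le240\,\pi\qquad\text{and}\qquad\sum\pi'\ln M\ge4\eta^2r_{\ell+1}\ge400.
\end{equation}
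If $t$ is admissible, induction with the same pair $(a,m)$ gives such a measure, and even $\pi'\le16\pi$.

Otherwise $p(e>t+1)>\frac13$. List the coordinates by decreasing $e_i$, and stop once their mass exceeds $\frac13$. Let $P$ consist of the listed coordinates $a'$ with $e_{a'}\le\rho$, so that $p(P)>\frac13-0.3=\frac1{30}$. For $a'\in P$ we have $p(e>e_{a'})\le\frac13$, and hence $e_{a'}>t+1$. So $e_{a'}-1$ is admissible, and it is the threshold of the pair $(a',\ell+1)$ in the recursive call. Apply induction to each $a'\in P$, and average the resulting measures with coefficients $p_{a'}/p(P)$. The average is at most $120\,p_ip_jp_{a'}=240\pi$ on $(i,j,a',\ell+1)$ and at most $16\pi$ elsewhere. This proves~\eqref{eq:child}.

It follows that $240S\ge\sum\pi'\ln(\eta^2M/2)\ge400-2\ln(2/\eta^2)\ge240$. Thus $\Delta\ge1-\eta-6\eta^2\ge14\eta^2$ in Case~3 as well.

If the median is at distance more than $t$ from $h$, then at most half of the rounds fall under Case~1. The total increase is then at least $\frac12(14-6)\eta^2r_\ell$.
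\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Run Algorithm~\ref{alg:polynomial} with the empty stack and all weights equal to $1$. The uniform vector is a witness for $t_0$, the threshold of the pair $(a,m)=(1,0)$. The sum $\sum\pi\ln w$ starts at $0$ and never exceeds $2\ln W<4\eta^2r_0$. By Lemma~\ref{lem:failure}, the output is within distance $t_0$ of $h$, which suffices by Lemma~\ref{lem:grid}. Since $D=\bigO(1+\log d)$, the total number $n_0\le r_0r_1^D$ of rounds is polynomial in $d$ and $L$, and so is the number of queries.

It remains to find the minimizers. For fixed $(i,j,a,m)$, the current weight is computed from the values $g(c)$ of the completed rounds, and each of these is decided by $\bigO(1)$ linear inequalities in $z/2$. As in Section~\ref{sec:evaluation}, Lemma~\ref{lem:counting} with $n=4$ therefore evaluates $\Phi$ on $G^d$ in polynomial time. By Lemma~\ref{lem:rounding}, the value at a rational point of $[0,N-1]^d$ is an explicit convex combination of the values at its roundings $R_\xi(x)$, of which there are at most $d+1$.

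We now use the ellipsoid method~\cite[Section 4.3]{GLS88} in the following form. Suppose that a convex function on $[0,N-1]^d$ has absolute value and Lipschitz constant at most $\Lambda$, and can be evaluated at rational points in polynomial time. Then a rational point whose value is less than $\delta$ above the minimum can be found in time polynomial in $d$, $\log N$, $\log\Lambda$ and $\log\frac1\delta$.

Take $\Lambda=NW$ and $\delta=10^{-9n_0}$. All weights, and hence all values of $\Phi$ on $G^d$, are integer multiples of $\delta$. So the best rounding of the point found is an exact minimizer over $G^d$.
\end{proof}

\end{document}
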